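# Every rational number r ≥ 5 is a circular chromatic index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu asked which rational numbers are circular chromatic indices. Afshani, Ghandehari, Ghandehari, Hatami, Tusserkani and Zhu proved that none lies in (11/3, 4). They conjectured, for graphs with parallel edges allowed, that there is such a gap below every integer k. We disprove this Upper Gap Conjecture for every k ≥ 6. In fact there are no gaps at all above 5: every rational r ≥ 5 is the circular chromatic index of a ⌊r⌋-regular multigraph. The construction is explicit and the proof uses no computer.

## 1. Introduction

As in [1], graphs are finite and loopless and **may have parallel edges**. An *r-colouring* of a graph assigns a point of the circle ℝ/rℤ to each edge so that adjacent edges are at distance at least 1. The *circular chromatic index* χ′_c(G) is the least r for which G has an r-colouring. It is rational, its ceiling is the chromatic index, and G has an r-colouring for every r ≥ χ′_c(G); see [9].

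Zhu [9] asked which rational numbers occur as χ′_c(G). Mazák and Zrubák [8] call this the primary open question on the parameter. The main conjecture about it is the following; see also [3, 10].

**Upper Gap Conjecture** (Afshani et al. [1]). *For every integer k ≥ 2 there is ε > 0 such that no graph G satisfies k − ε < χ′_c(G) < k.*

### Previous results

*Gaps.* The values below 3 come from paths and cycles, so the conjecture holds for k ≤ 3. Afshani et al. [1] proved it for k = 4 by showing that no value lies in (11/3, 4). Král', Máčajová, Mazák and Sereni [4] proved χ′_c ≤ 7/2 for subcubic graphs of odd girth at least 7, and suggested that the Petersen graph is the only bridgeless cubic graph above 7/2.

*Attained values.* Lukoťka and Mazák [7] realised every rational in [3, 10/3]. Lin, Wong and Zhu [5, 6] realised every rational in [Δ, Δ + 1/3] for each integer Δ ≥ 4. With simple graphs they reached Δ + 1/4 for odd Δ and Δ + 1/6 for even Δ.

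Mazák and Zrubák [8] recently found graphs with values such as Δ + 2/3 and Δ + 3/4 by computer. They also refuted variants of the conjecture that exclude the value Δ + 1 under edge-connectivity assumptions. The conjecture itself remained open for every k ≥ 5.

### New results

**Theorem 1.** *For every rational r ≥ 5 there is a 2-edge-connected ⌊r⌋-regular graph G with χ′_c(G) = r.*

**Corollary 2.** *The Upper Gap Conjecture is false for every k ≥ 6.*

Together with the results above, this answers Zhu's question for every r outside (10/3, 11/3) ∪ (13/3, 5). We do not settle the case k = 5. Our graphs use parallel edges, and the restriction of the conjecture to simple graphs also remains open.

### Method

Chains of gadgets that accumulate small colour shifts were used in [5, 6, 7]. The difficulty near Δ + 1 is that every vertex leaves almost a whole unit of the circle unused, so one easily loses control of the colours.

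We regain control by using odd sets of vertices with one edge too many to be Δ-edge-colourable. Every colouring of such a set rounds to a discrete colouring, which determines a Hamilton cycle (Section 3). We choose two such sets with almost no freedom in this cycle (Section 4). From them we build gadgets that add a constant to, or subtract a constant from, the distance between two colours (Section 5). A suitable chain of these is colourable exactly from the prescribed r onwards (Section 6).

### Notation

A *gadget* is a graph that may also have *half-edges*, each incident with one vertex. Ordinary edges are called *full*. Half-edges count towards degrees and are coloured like other edges. *Joining* two half-edges merges them into a full edge. We write ‖a − b‖ for distance on ℝ/rℤ.

In Sections 2–5 we fix integers Δ ≥ 5 and t ≥ 2, and a real number α with 1/t ≤ α < 1/(t−1). Put

$$r=\Delta+\alpha,\qquad p=t\Delta+1,\qquad w=t\alpha-1,\qquad c=1-(t-1)\alpha .$$

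Then 0 ≤ w < α < 1, c > 0 and tr = p + w. The gadgets in these sections depend on Δ and t but **not on α**.

## 2. Scales

A *scale* is a real sequence $(s_i)_{i\in\mathbb Z}$ such that

$$s_{i+p}=s_i+r\quad\text{and}\quad s_{i+t}\ge s_i+1\qquad\text{for all } i.$$

Shifting the index, adding a constant, and passing to $(-s_{-i})$ all preserve scales.

**Lemma 3.** *Every scale satisfies the following for all i.*

(a) $c\le s_{i+1}-s_i\le\alpha$. *In particular, the scale is increasing.*

(b) $m\le s_{i+mt}-s_i\le m+w$ *for* $0\le m\le p$.

(c) $s_{i+mt+1}-s_i\le m+\alpha$ *for* $0\le m\le\Delta$.

(d) $s_{i+mt-1}-s_i\le m-c$ *for* $1\le m\le\Delta$.

*Proof.* We have $s_i+r=s_{i+p}\ge s_{i+mt+1}+\Delta-m$, which is (c). Its case m = 0 is the upper bound in (a). The lower bound follows from
$$1\le s_{i+t}-s_i\le(s_{i+1}-s_i)+(t-1)\alpha .$$
For (d), write mt − 1 = ((m−1)t + 1) + (t−2). Then (c) and (a) give the bound m − 1 + (t−1)α = m − c. For (b), note that p successive steps of size t increase s by tr = p + w in total, and each increases it by at least 1. ∎

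Since gcd(t, p) = 1, any nonnegative *weights* $\delta_1,\dots,\delta_p$ with sum w define a unique scale by

$$s_{mt}=m+\delta_1+\dots+\delta_m\qquad(0\le m\le p).\tag{1}$$

## 3. Odd gadgets

### Tilings

Call the elements of $\mathbb Z_p$ *cells*. A *tiling* partitions $\mathbb Z_p$ into 2t + 1 single cells, called *markers*, and Δ − 2 cyclic intervals of length t, called *long tiles*.

Suppose the markers are assigned bijectively to 2t + 1 vertices. As 2t + 1 is odd, we can name the vertices $u_i$, $i\in\mathbb Z_{2t+1}$, so that the next marker after that of $u_{i-1}$ is that of $u_{i+1}$. This naming is unique up to shifting the index. The possibly empty run of long tiles between these two markers is *sector i*. The sectors thus occur in the cyclic order 0, 2, 4, ….

A vertex with marker m is said to *use* the cells m − t, m − 2t, …, m − Δt.

**Lemma 4.** *In any tiling the following hold.*

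(a) *The marker of $u_{i+1}$ is used by exactly $u_{i-1}$ and $u_i$.*

(b) *Let {g, …, g+t−1} be a long tile in sector i. Then g is used by exactly $u_{i-1},u_i,u_{i+1}$. For 1 ≤ h ≤ t−1, the cell g + h is used by exactly $u_{i+2h}$ and $u_{i+2h+1}$.*

*Proof.* Translate so that the marker or long tile in question starts at 0, and represent cells by 0, …, p−1. The first marker is that of $u_{i+1}$. Long tiles have length t, so for 0 ≤ j ≤ 2t the marker of $u_{i+1+2j}$ is congruent to j modulo t. Hence the markers congruent to 0 belong to $u_{i+1},u_i,u_{i-1}$. For 1 ≤ h ≤ t−1, those congruent to h belong to $u_{i+2h+1}$ and $u_{i+2h}$.

A vertex with marker m does not use m, and it uses a cell h with 0 ≤ h < m exactly when h ≡ m (mod t). Both statements follow. ∎

### Schedules

An *odd gadget* has 2t + 1 vertices, all of degree Δ, and Δ − 2 half-edges. It therefore has exactly p full edges.

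A *schedule* of an odd gadget assigns a *position* $\sigma(e)\in\mathbb Z_p$ to every full edge and half-edge so that:

- σ is a bijection from the full edges to $\mathbb Z_p$;
- the intervals I(e) = {σ(e), …, σ(e)+t−1} of the Δ edges at any vertex are disjoint.

In particular, any t cyclically consecutive full edges form a matching, as in the cyclic matching sequences of [2]. Translating or negating all positions gives another schedule.

At each vertex exactly one cell is left uncovered; call it the marker of that vertex. Every cell lies in I(e) for exactly t full edges. These form a matching, so they miss exactly one vertex v. The cell is then either the marker of v or lies in the interval of one half-edge at v. Thus the markers and the intervals of the half-edges form a tiling. The positions of the edges at a vertex are precisely the cells it uses.

Name the vertices $u_i$ as above. Then each half-edge lies in a sector. We call σ *central* if, for every i, all half-edges in sector i are incident with $u_i$.

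**Lemma 5.** *For every schedule, $u_0u_1\cdots u_{2t}u_0$ is a Hamilton cycle. If μ edges join $u_{i-1}$ and $u_{i+1}$, then at least μ half-edges incident with $u_i$ lie in sector i.*

*Proof.* The first assertion follows from Lemma 4(a). Since 2t + 1 is odd and at least 5, the vertices $u_{i-1},u_{i+1}$ are not consecutive on the cycle, and this pair determines i. By Lemma 4, the position of an edge joining them is the first cell of a long tile in sector i. The half-edge of that tile has the same position, so it is incident with the third vertex using that cell, namely $u_i$. Different edges give different tiles. ∎

We call this Hamilton cycle *the cycle of σ*. Negating σ reverses its direction.

**Lemma 6.** *Let H be an odd gadget.*

(a) *If σ is a schedule and s is a scale, then $e\mapsto s_{\sigma(e)}$ (mod r) is an r-colouring of H.*

(b) *For every r-colouring φ of H there is a schedule σ with two properties. First, σ and φ give the same cyclic order of the edges at each vertex. Second, if σ is central, then there is a scale s with $\varphi(f)=s_{\sigma(f)}$ (mod r) for every half-edge f.*

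*Proof.* (a) The positions of adjacent edges differ by at least t in both directions around $\mathbb Z_p$. Hence their colours differ by at least 1 in both directions around the circle.

(b) List the full edges in the cyclic order of their colours, breaking ties arbitrarily. Extend the list to a p-periodic sequence $(e_i)$, and lift the colours to a nondecreasing real sequence $(s_i)$ with $s_{i+p}=s_i+r$. If $s_{i+t}<s_i+1$, then $e_i,\dots,e_{i+t}$ form a matching of size t + 1 on 2t + 1 vertices, which is impossible. So s is a scale. Put $\sigma(e_i)=i$.

Fix a vertex v. It has at least two full edges. Let a < b be successive indices for which $e_a$ and $e_b$ are incident with v. Suppose that m − 1 half-edges at v have lifted colours between $s_a$ and $s_b$. Then $s_b-s_a\ge m$, so b − a ≥ mt by Lemma 3(d). Give these half-edges, in order, the positions a + t, …, a + (m−1)t. Doing this for all such v, a, b gives a schedule with the first property.

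Suppose σ is central, and consider a nonempty sector. Its half-edges are all at one vertex v. The two cells bordering the sector are markers of other vertices, so at v they are covered by full edges. These are edges $e_a,e_b$ as above, now with b = a + mt.

Replace $s_{a+t},\dots,s_{a+(m-1)t}$ by the lifted colours of the half-edges with these positions. Do this periodically and for every nonempty sector. The terms $s_a$ and $s_b$ are never replaced, since $I(e_a)$ and $I(e_b)$ contain markers and so are not long tiles. Every inequality $s_{i+t}\ge s_i+1$ involving a replaced term therefore compares the colours of two successive edges at one vertex, and so it holds. The new sequence is the required scale. ∎

## 4. Two rigid gadgets

Take a *base cycle* $v_0v_1\cdots v_{2t}v_0$, with indices modulo 2t + 1. For each i, the set

$$M_i=\{v_{i-1}v_{i+1}\}\cup\{v_{i+2h}v_{i+2h+1}:1\le h\le t-1\}$$

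is a matching that misses only $v_i$. To *add a terminal at $v_i$* means to add a half-edge at $v_i$ and a new copy of every edge of $M_i$. This raises all degrees by one, so adding Δ − 2 terminals gives an odd gadget. We use two such gadgets.

- **P** has a set Z of Δ − 4 terminals at $v_0$, a terminal x′ at $v_{-1}$, and a terminal x at $v_{-2}$.
- **Q** has a set Z of Δ − 4 terminals at $v_0$, a terminal y′ at $v_2$, and a terminal y at $v_{-1}$.

Each has a central *standard schedule*. Take the tiling with $u_i=v_i$ that has one long tile in sector i for each terminal at $v_i$. Place the base edge $v_{i-1}v_i$ at the marker of $v_{i+1}$. For a long tile starting at g in sector i, place its terminal and the edge $v_{i-1}v_{i+1}$ at g, and place $v_{i+2h}v_{i+2h+1}$ at g + h. By Lemma 4, the positions at each vertex are exactly the cells it uses, so this is a schedule.

Say that Z is *in standard position* if its positions are 0, −t, …, −(Δ−5)t. We translate the standard schedules so that this holds. Sectors 2, −1 and −2 follow sector 0 after 1, t and 2t markers, respectively. The other standard positions are therefore

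$$\sigma(x')=2t,\quad \sigma(x)=4t,\qquad \sigma(y')=t+1,\quad\sigma(y)=3t .$$

For Δ = 5 and t = 2 the standard schedules are as follows, where ij means $v_iv_j$ and Z = {z}.

| position | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| P | 14, z | 23 | 04 | 12 | 03, x′ | 12 | 34 | 01 | 24, x | 01 | 23 |
| Q | 14, z | 23 | 04 | 13, y′ | 04 | 12 | 03, y | 12 | 34 | 01 | 23 |

**Lemma 7.** *Every schedule σ of P is central. Up to translation and negation, it has Z in standard position, σ(x′) = 2t and σ(x) = 4t.*

*Proof.* The only adjacent pairs not consecutive on the base cycle are $v_{-1}v_1$, $v_{-2}v_0$ and $v_{-3}v_{-1}$. Their multiplicities are Δ − 4, 1 and 1. So, ignoring multiplicities, $P-v_{-1}$ is the cycle $C=v_0v_1\cdots v_{2t-1}v_0$. Every edge of C other than $v_{2t-1}v_0$ has multiplicity at least 2, because it lies in both the base cycle and $M_{-2}\cup M_{-1}\cup M_0$.

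Deleting $v_{-1}$ from the cycle of σ leaves a Hamilton path of C, whose ends are adjacent in C. There is only one half-edge at $v_{-1}$, so by Lemma 5 these ends are joined by only one edge. They must be $v_{2t-1}$ and $v_0$. Hence the cycle of σ is the base cycle.

After negating σ if necessary, we may take $u_i=v_i$. Lemma 5, applied to the three pairs above, puts all of Z in sector 0, x′ in sector −1 and x in sector −2. This is the tiling of the standard schedule. ∎

**Lemma 8.** *Let σ be a schedule of Q in which the members of Z are consecutive in the cyclic order at $v_0$. Then σ is central. Up to translation and negation, it has Z in standard position, σ(y) = 3t and σ(y′) ∈ {t+1, 2t−1}.*

*Proof.* The only adjacent pairs not consecutive on the base cycle are $v_{-1}v_1$, $v_1v_3$ and $v_{-2}v_0$. Their multiplicities are Δ − 4, 1 and 1. The only neighbours of $v_2$ are $v_1$ and $v_3$, so no Hamilton cycle uses $v_1v_3$. Without that edge, each of $v_2,\dots,v_{2t-2}$ has only two neighbours. The cycle of σ therefore contains the path $v_1v_2\cdots v_{2t-1}$. It is either the base cycle, or the base cycle with $v_0$ and $v_{-1}$ interchanged.

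In the first case, Lemma 5 gives the tiling of the standard schedule, as in Lemma 7.

In the second case, after negating σ if necessary, take $u_0=v_{-1}$, $u_{-1}=v_0$, and $u_i=v_i$ otherwise. Apply Lemma 5 to the edges
$$v_0v_1=u_{-1}u_1,\qquad v_1v_3=u_1u_3,\qquad v_{-2}v_{-1}=u_{-2}u_0 .$$
It shows that y is in sector 0, y′ is in sector 2, and some member of Z is in sector −1.

If two members of Z are successive at $v_0$, their tiles are adjacent or are separated only by the marker of $v_0=u_{-1}$. That marker does not border sector −1. Since Z is consecutive at $v_0$, all of Z lies in sector −1, and σ is central.

Read backwards, the tiling now contains Z, then t − 1 markers, then y′, then one marker, then y. Negating and translating gives Z in standard position, σ(y′) = 2t − 1 and σ(y) = 3t. ∎

## 5. Addition and subtraction

From now on we use the same letter for a half-edge and its colour.

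Consider an r-colouring of P. By Lemmas 6(b) and 7, there is a scale s such that Z has the colours $s_0,s_{-t},\dots,s_{-(\Delta-5)t}$ and

$$(x',x)=(s_{2t},s_{4t})\qquad\text{or}\qquad(x',x)=(s_{3t+1},s_{t+1}).$$

The second case arises from the reflection i ↦ 5t + 1 − i of $\mathbb Z_p$, which keeps Z in standard position. Call P *positive* in the first case and *negative* in the second. Negating all colours interchanges the two cases.

The colours of Z cut the circle into arcs. The arc from $s_0$ to $s_{5t+1}$ has length at least 5; call it the *long arc*. (If Δ = 5, it is the whole circle.) Every other arc has length at most 1 + w < 2. Thus $s_0$ modulo r is determined by the colours of Z alone.

To *normalise* a colouring means to rotate it so that the long arc starts at 0. We may then take $s_0=0$, and Lemma 3 gives

$$\text{P positive:}\qquad 4\le x\le4+w,\qquad 2\le x'\le x-2;\tag{2}$$

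$$\text{P negative:}\qquad 1\le x\le1+\alpha .\tag{3}$$

To construct colourings of P or Q, we apply Lemma 6(a) to the standard schedule and the scale (1). Unspecified weights are zero. We will always have $\delta_m=0$ for m > (t−1)Δ + 6 = p − (Δ−5). Then Z gets the colours 0, −1, …, −(Δ−5). The members of Z are interchangeable, so any two such colourings can be made to agree on Z.

An **adder** consists of two copies of P, with their sets Z joined by a bijection and their half-edges x joined. Its two remaining half-edges are $x'_1$ and $x'_2$.

**Lemma 9.** *Every r-colouring of an adder has $\|x'_1-x'_2\|\le w$. Any two colours at distance exactly w occur as $x'_1,x'_2$ in some r-colouring.*

*Proof.* We may assume that the first copy is positive. Normalising it also normalises the second copy, since they share Z. The ranges of x in (2) and (3) are disjoint, so the second copy is positive too. Hence $x'_1,x'_2\in[2,2+w]$.

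For the second assertion, use $\delta_1=w$ in one copy and $\delta_3=w$ in the other. Both have x = 4 + w, while the colours of x′ are 2 + w and 2. Rotate and reflect as needed. ∎

A **subtractor** consists of P and Q with their sets Z joined by a bijection. Its *inputs* are x, y and its *outputs* are x′, y′.

**Lemma 10.** (a) *Every r-colouring of a subtractor with ‖x − y‖ ≤ 1 satisfies*
$$\|x-y\|\ge1-w\qquad\text{and}\qquad\|x'-y'\|\le\|x-y\|-c .$$

(b) *For every D ∈ [1−w, 1] there is an r-colouring with x − y = D and x′ − y′ = D − c.*

*Proof.* (a) Because of P, only one of the arcs cut out by Z has length at least 2. All other edges at the vertex $v_0$ of Q must have their colours in this arc. So Z is consecutive at that vertex, and Lemmas 6(b) and 8 apply to Q.

After negating the whole colouring if necessary, we obtain a scale $\tilde s$ for which Z has the colours $\tilde s_0,\tilde s_{-t},\dots,\tilde s_{-(\Delta-5)t}$, and
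$$y=\tilde s_{3t},\qquad y'\in\{\tilde s_{t+1},\tilde s_{2t-1}\}.$$
The long arc starts at $\tilde s_0$, so after normalising we may take $\tilde s_0=0$. Lemma 3(b), and Lemma 3(d) with m = 2, give

$$3\le y\le3+w,\qquad y-(2-c)\le y'\le2-c .\tag{4}$$

If P were negative, (3) and (4) would give 1 < 2 − α ≤ y − x < 3. Since r > 5, this contradicts ‖x − y‖ ≤ 1. So P is positive.

By (2) and (4), x − y lies in [1−w, 1+w]. As 1 + w < r/2, we get ‖x − y‖ = x − y ≥ 1 − w. The same inequalities give
$$0<c\le x'-y'\le(x-2)-(y-2+c)=(x-y)-c .$$

(b) In P take $\delta_5=w$, so that x′ = 2 and x = 4. Put η = 1 − D ∈ [0, w] and ℓ = (t−1)Δ + 2. In Q take $\delta_1=\eta$ and $\delta_{\ell+1}=w-\eta$. Then y = 3 + η. Since ℓt = t + 1 + (t−1)p,
$$y'=s_{t+1}=s_{\ell t}-(t-1)r=\ell+\eta-(t-1)r=1+c+\eta .$$
Hence x − y = D and x′ − y′ = D − c. ∎

## 6. Proof of Theorem 1

Let $r_0\ge5$ be rational. Put $\Delta=\lfloor r_0\rfloor$ and $\alpha_0=r_0-\Delta$. If $\alpha_0=0$, take two vertices joined by Δ edges. Otherwise choose t ≥ 2 with $1/t\le\alpha_0<1/(t-1)$.

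Suppose first that $\alpha_0=1/t$, so $r_0=p/t$. Join the corresponding half-edges of two copies of P. The resulting graph is Δ-regular and 2-edge-connected. It has an $r_0$-colouring by Lemma 6(a) with $s_i=i/t$. In any r-colouring, the half-open unit arcs starting at the colours of the p full edges of P cover each point at most t times. So r ≥ p/t, as required.

Now suppose $\alpha_0>1/t$. Then $w_0=t\alpha_0-1$ and $c_0=1-(t-1)\alpha_0$ are positive rationals, and $1=(t-1)w_0+tc_0$. Choose an integer n ≥ 0 such that $(n+t)c_0/w_0$ is an integer. Then $(1+nc_0)/w_0$ is an integer too. For 0 ≤ j ≤ n define

$$m_j=\left\lceil\frac{1+jc_0}{w_0}\right\rceil-1,\qquad D_j=m_jw_0-jc_0 .$$

We have $1\le m_0\le m_1\le\dots\le m_n$, and

$$1-w_0\le D_j<1\quad(0\le j\le n),\qquad D_n=1-w_0 .\tag{5}$$

**The graph.** Take subtractors $S_0,\dots,S_n$, where $S_j$ has inputs $x_j,y_j$ and outputs $x'_j,y'_j$. Connect them as follows.

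- Connect $y_0$ to $x_0$ through $m_0$ adders in series.
- For 1 ≤ j ≤ n, join $y'_{j-1}$ to $y_j$.
- For 1 ≤ j ≤ n, connect $x'_{j-1}$ to $x_j$ through $m_j-m_{j-1}$ adders in series. If this number is zero, join them directly.

The resulting gadget L has only the half-edges $x'_n$ and $y'_n$. Let G consist of two copies of L with corresponding half-edges joined.

The graph G is loopless and Δ-regular. Each copy of P or Q has a spanning cycle, and contracting each copy to a vertex leaves a graph with a spanning cycle. Hence G is 2-edge-connected.

**Upper bound.** Work on the circle of length $r_0$. By Lemma 9, colour the first $m_0$ adders so that $x_0-y_0=m_0w_0=D_0$.

Suppose that $x_j-y_j=D_j$. By (5) and Lemma 10(b), suitably rotated, the colouring extends to $S_j$ with $x'_j-y'_j=D_j-c_0$. If j < n, colour each of the next adders so that it increases the colour by $w_0$. This gives
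$$x_{j+1}-y_{j+1}=D_j-c_0+(m_{j+1}-m_j)w_0=D_{j+1}.$$
So L has an $r_0$-colouring. Using it on both copies shows $\chi'_c(G)\le r_0$.

**Lower bound.** Suppose $\chi'_c(G)<r_0$. Then G has a (Δ + α)-colouring for some α with $1/t\le\alpha<\alpha_0$. The corresponding constants satisfy $w<w_0$ and $c>c_0$. We claim that in this colouring, in either copy of L,

$$\|x_j-y_j\|\le D_j\qquad(0\le j\le n).$$

For j = 0, Lemma 9 gives $\|x_0-y_0\|\le m_0w\le D_0$. If the claim holds for some j < n, then $\|x_j-y_j\|<1$ by (5), so Lemma 10(a) applies to $S_j$. Together with Lemma 9 and the triangle inequality, it gives
$$\|x_{j+1}-y_{j+1}\|\le D_j-c+(m_{j+1}-m_j)w\le D_{j+1}.$$
This proves the claim.

Finally, Lemma 10(a) applied to $S_n$ gives
$$1-w\le\|x_n-y_n\|\le D_n=1-w_0,$$
contradicting $w<w_0$. Hence $\chi'_c(G)=r_0$. ∎

Corollary 2 follows because, for k ≥ 6, every rational in (k−1, k) is attained.

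**An explicit family of counterexamples.** Let $r_0=k-1/q$ with k ≥ 6 and q ≥ 4. Then Δ = k − 1, t = 2, $c_0=1/q$ and $w_0=1-2/q$. We may take n = q − 4, and then every $m_j$ equals 1. So L is one adder followed by q − 3 subtractors. The graph G is (k−1)-regular, has 20(q−2) vertices, and satisfies
$$\chi'_c(G)=k-\frac1q .$$
For k = 6 it is assembled from the two five-vertex gadgets tabulated in Section 4, and no two vertices are joined by more than two edges.
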